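\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Reconstructing Higgs Self-Couplings from the Dalitz Plot\\ of Double Higgs-strahlung}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extractions of the trilinear Higgs coupling from $e^+e^-\to ZHH$ rely on a model, or on a truncated operator basis, for the amplitudes that do not contain this coupling. We show at Born level that single and double Higgs-strahlung at one energy determine the coupling in the presence of arbitrary local operators of any dimension. For a finite set of operators an explicit sum rule is exact. For a bounded infinite set the error falls with the luminosity as $L^{-\omega/2}$, with $\omega$ given in closed form, and no analysis of these data achieves a better power. In sectors with several Higgs bosons the self-couplings obey exactly linear equations. In the MSSM, away from exact alignment, three channels fix all six neutral trilinear couplings without discrete ambiguities.
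\end{abstract}

\noindent{\bf 1.} The Higgs mechanism \cite{higgs} attributes electroweak symmetry breaking to the shape of a scalar potential. Near the minimum,
\begin{equation}
V=\frac{m^2}{2}H^2+\frac{\lambda}{3!}H^3+\frac{\lambda_4}{4!}H^4+\dots,
\end{equation}
and the Standard Model (SM) predicts $\lambda=3m^2/v$, with $m=125$~GeV and $v=246$~GeV. Double Higgs-strahlung \cite{gsr,dkmz},
\begin{equation}
e^-(p_-)\,e^+(p_+)\to Z(k)\,H(p_1)\,H(p_2),
\end{equation}
tests this prediction. An expected accuracy of about $20\%$ was reported in Ref.~\cite{mm}. The present projection, including $WW$ fusion, is $11\%$ for $8$~ab$^{-1}$ at $550$~GeV \cite{ild}.

Both figures take the diagrams without $\lambda$ as known. Barklow et al.\ \cite{barklow} showed that other measurements control these diagrams at tree level and to first order in the dimension-six operators; see also Ref.~\cite{divita}. At higher dimension, or in the non-linear effective theory, there are contact terms that can imitate a change of $\lambda$ without affecting single-Higgs data. Such terms have been studied in pair production at fixed order \cite{heft}, and observables valid to all orders have been constructed for single Higgs-strahlung \cite{bera}.

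We remove the truncation from the determination of $\lambda$. The coupling is defined as the on-shell three-Higgs amplitude, cf.\ Ref.~\cite{grr}, and is obtained by extrapolating to the Higgs pole. Pole extrapolation is due to Chew and Low \cite{chew} and was refined by conformal mapping in Ref.~\cite{conf}. We also use the Carleman--Goluzin--Krylov formula \cite{carleman} and Le Cam's two-point argument \cite{lecam}. Fractional-power error laws are a known feature of analytic continuation \cite{extrap}. What is new here is a Higgs-pair observable that is analytic for arbitrary operators, the determination of the sign, and matching upper and lower bounds on the error of $\lambda$.

We work at Born level in the SM particles, at fixed energy and with exactly measured momenta. The electron mass and Yukawa coupling are neglected. The beams may be longitudinally polarized. Put $q=p_-+p_+$, $s=q^2$, $z=M_Z^2$ and
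\begin{equation}
t=(p_1+p_2)^2,\qquad u_{1,2}=(q-p_{1,2})^2,\qquad \Delta=u_1-u_2,
\end{equation}
so that $t+u_1+u_2=s+2m^2+z$. With $t_0=4m^2$, $t_{1,2}=(\sqrt s\mp M_Z)^2$ and $K^2(t)=(t_1-t)(t_2-t)$, the Dalitz plot is
\begin{equation}
t\in I=[t_0,t_1],\qquad |\Delta|\le\Delta_{\max}=K(t)\sqrt{1-t_0/t}\,.
\end{equation}

For any local operators, in a basis with canonical propagators, the amplitude has only simple poles in two-particle invariants. The on-shell $eeH$ vertex is neglected, and a vector boson has no on-shell coupling to two identical scalars. At fixed $s$ this leaves the Higgs pole in $t$, the $Z$ and photon poles in $u_{1,2}$, and the electron poles in $(p_\pm-k)^2$. They are cancelled by $t-m^2$ and by
\begin{equation}
R=u_1u_2(u_1-z)(u_2-z),\qquad
r=(p_--k)^2(p_+-k)^2=zt+\tfrac14K^2\sin^2\theta ,
\end{equation}
where $\theta$ is the polar angle of the $Z$. We therefore consider the weighted Dalitz density
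\begin{equation}
P(t,\Delta)=(t-m^2)^2R^2\int d\cos\theta\;r^2\,\frac{d\sigma}{dt\,d\Delta\,d\cos\theta}\,.
\end{equation}
Phase space is flat in $t$ and $\Delta$, and averaging a polynomial invariant over the beam direction gives a polynomial in $t$ and $\Delta$. Thus $P$ is a polynomial for every finite set of operators.

To include infinite sets, fix a scale $M^2>2s+3m^2+z$ and a constant $B$. Let ${\cal C}$ be the class of theories in which $P$ is analytic, with
\begin{equation}
|P|\le B\qquad\text{for}\qquad |t|<M^2,\quad |\Delta|<\delta\equiv s+m^2 .
\label{class}
\end{equation}
In this domain $|u_{1,2}|<M^2$. The exchange of unknown bosons heavier than $M$, of any spin, is thus covered without expanding their propagators. Apart from the $ZHH$ events, the only measured input is
\begin{equation}
\tilde\sigma=\int r^2\,d\sigma(e^+e^-\to ZH)>0
\end{equation}
at the same energy, with $t=m^2$ in $r$. We treat $\tilde\sigma$ as known. The sign of $\lambda$ involves a constant $\xi$, defined in Eq.~(\ref{xi}), which depends only on single-Higgs amplitudes and is positive in the SM. Finally, let
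\begin{equation}
\omega=\int_{-M^2}^{m^2}\frac{dt}{\sqrt Y}\bigg/\!\int_{-M^2}^{t_0}\frac{dt}{\sqrt Y}\,,
\qquad Y=(t_0-t)(t_1-t)(M^4-t_0t)(M^4-t_1t).
\label{omega}
\end{equation}

\medskip
\noindent{\bf Result A.} {\it Let $L$ be the integrated luminosity.

(i) For operators up to any fixed dimension, there is a weighted sum over events whose expectation is exactly $\lambda^2$, whatever their coefficients.

(ii) In the class ${\cal C}$, the sum (\ref{est}) gives $\lambda^2$ with an r.m.s.\ error of at most $CL^{-\omega/2}$ for large $L$, with $C$ uniform over the class. If the class is restricted by $|\lambda|\ge\lambda_{\min}>0$ and $\xi\ge\xi_{\min}>0$, the same holds for $\lambda$, including its sign.

(iii) Suppose the SM satisfies these bounds with room to spare. Then every estimator of $\lambda$ based on the $ZH$ and $ZHH$ events has an r.m.s.\ error of at least $C'L^{-\omega/2}$, $C'>0$, for some theory in the restricted class.}
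\medskip

{\it The pole.} At $t=m^2$ the amplitude factorizes into $\lambda$ and the complete on-shell amplitude for $e^+e^-\to ZH$. Splitting the Higgs pair off the phase space gives a factor $\frac12\,(dt/2\pi)\,d\Delta/(16\pi K)$, including the symmetry factor. Hence
\begin{equation}
P(m^2,\Delta)=\lambda^2\,\frac{\tilde\sigma\,R^2(m^2,\Delta)}{64\pi^2K(m^2)}\,.
\label{pole}
\end{equation}

{\it An analytic spectrum.} Integrating over all $\Delta$ would introduce the branch points of $\Delta_{\max}$. We impose instead the parabolic cut
\begin{equation}
|\Delta|\le d(t)=c\,(t-t_0)(t_1-t),\qquad c=\frac{\delta}{(M^2+t_0)(M^2+t_1)}\,.
\label{cut}
\end{equation}
Since $\delta,t_1<M^2$, we have $ct_1<1$. On $I$,
\[
\frac{d^2}{\Delta_{\max}^2}=c^2\,t\,(t-t_0)\,\frac{t_1-t}{t_2-t}\le c^2t_1^2 ,
\]
so the region (\ref{cut}) lies in the Dalitz plot. Moreover $|d(t)|<\delta$ throughout the disc $|t|<M^2$. The measurable spectrum
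\begin{equation}
G(t)=d(t)\int_{-1}^{1}dx\,P\big(t,x\,d(t)\big)
\end{equation}
is therefore analytic in the disc, with $|G|\le2\delta B$. By Eq.~(\ref{pole}),
\begin{equation}
G(m^2)=N\lambda^2,\qquad
N=\frac{\tilde\sigma\,d(m^2)}{64\pi^2K(m^2)}\int_{-1}^1dx\,R^2\big(m^2,x\,d(m^2)\big)\ne0 .
\end{equation}

{\it The sum rule.} In the disc slit along $I$ define
\begin{equation}
\ln\zeta(t)=\frac{\pi}{a}\int_t^{t_0}\frac{dt'}{\sqrt Y}\,,\qquad a=\int_I\frac{dt}{\sqrt{|Y|}}\,,
\end{equation}
with $\sqrt Y>0$ to the left of $t_0$. A circuit around $I$ changes $\ln\zeta$ by $2\pi i$, so $\zeta$ is single-valued. On $I$ one has $Y\le0$. The values on the upper and lower edges are then $\zeta=e^{\mp i\varphi}$, with $\varphi(t)=(\pi/a)\int_{t_0}^tdt'/\sqrt{|Y|}$.

On the circle $|t|=M^2$ one has $Y=t^2|t-t_0|^2|t-t_1|^2$, so $dt/\sqrt Y$ is imaginary. There $|\zeta|$ has the constant value $\rho=\zeta(-M^2)>1$. By the maximum principle $1\le|\zeta|\le\rho$, and by Eq.~(\ref{omega})
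\begin{equation}
\zeta_0\equiv\zeta(m^2)=\rho^{1-\omega}.
\end{equation}
Cauchy's formula for $G\zeta^{-n}$ in the slit disc gives, for every integer $n\ge1$,
\begin{equation}
N\lambda^2=\frac{\zeta_0^n}{\pi}\int_I dt\,\frac{G(t)\sin n\varphi(t)}{t-m^2}
+\frac{\zeta_0^n}{2\pi i}\oint dt\,\frac{G(t)\,\zeta^{-n}}{t-m^2}\,,
\label{sum}
\end{equation}
where the contour approaches $|t|=M^2$ from inside. The first term, divided by $N$, is the expectation of
\begin{equation}
\Lambda_n=\frac1L\sum_{|\Delta|\le d(t)}w_n,\qquad
w_n=\frac{\zeta_0^n}{\pi N}\,(t-m^2)\,R^2r^2\sin n\varphi(t),
\label{est}
\end{equation}
where the sum runs over the events that pass the cut.

For Poisson-distributed events the variance of $\Lambda_n$ is $L^{-1}\int_{\rm cut} w_n^2\,d\sigma$. Bounding the contour integral in Eq.~(\ref{sum}), we obtain
\begin{equation}
E(\Lambda_n-\lambda^2)^2\le
\left[\frac{2\delta BM^2}{N(M^2-m^2)}\right]^2\rho^{-2n\omega}
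+\frac{\rho^{2n(1-\omega)}}{\pi^2N^2L}\int_{\rm cut}(t-m^2)^2R^4r^4\,d\sigma .
\label{mse}
\end{equation}
The last integral is at most $B\max(R^2r^2)$ times the area of the region (\ref{cut}). Let $\sigma_\lambda$ be the SM cross section of the self-coupling diagram alone, and choose the smallest $n$ with
\begin{equation}
\rho^{2n}\ge L\sigma_\lambda .
\label{n}
\end{equation}
Both terms of Eq.~(\ref{mse}) are then $O(L^{-\omega})$. This proves (ii) for $\lambda^2$. The weights do not depend on $B$.

For a finite set of operators, $G$ is a polynomial whose degree is bounded in terms of their dimensions. Take any $0<c\le1/t_1$ and replace $\zeta$ by its limit for $M\to\infty$,
\begin{equation}
\zeta_\infty=x+\sqrt{x^2-1},\qquad x=\frac{t_0+t_1-2t}{t_1-t_0},\qquad\varphi=\arccos x .
\end{equation}
For $n>\deg G$ the contour integral in Eq.~(\ref{sum}) vanishes when the contour is moved to infinity. This proves (i), with a statistical error proportional to $L^{-1/2}$.

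{\it The sign.} The point $t=m^2$, $u_1=z$ has $|\Delta|=s+m^2-z$ and lies in the domain (\ref{class}). No tree diagram contains both poles, so near this point
\[
r{\cal M}=\frac{\lambda S}{t-m^2}+\frac{W}{u_1-z}+\text{regular terms}.
\]
The residue $S$ is fixed by the $ZH$ production amplitude, and $W$ by that amplitude and the on-shell $HZZ$ vertex. Only their interference contributes to the mixed derivative of $P$ at the point:
\begin{equation}
\frac{\partial^2P}{\partial t\,\partial u_1}=\lambda\,\xi,\qquad \xi\propto{\rm Re}\,\overline{SW^*}\,.
\label{xi}
\end{equation}
The bar denotes the spin sum and the average over the beam direction, and the omitted factor is positive. Both $\lambda$ and $\xi$ are odd under $H\to-H$. We fix the sign of the field by $\xi\ge0$.

In the SM this is the usual convention, and $\xi\neq0$. To see this, note that the electron current and the $Z$ polarization are contracted with
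\begin{equation}
T^{\mu\nu}=\Big[\frac{v\lambda}{t-m^2}+1\Big]g^{\mu\nu}
+2\,\frac{zg^{\mu\nu}+p_1^\mu p_2^\nu}{u_1-z}
+2\,\frac{zg^{\mu\nu}+p_2^\mu p_1^\nu}{u_2-z}\,.
\label{sm}
\end{equation}
In the c.m.\ frame the lepton tensor, averaged with weight $r^2$, is proportional to $A\,\delta^{ab}+A'\hat k^a\hat k^b$. At $t=m^2$,
\[
A=\big\langle r^2(1-\tfrac12\sin^2\theta)\big\rangle>0,\qquad
A'=\big\langle r^2(\tfrac32\sin^2\theta-1)\big\rangle\ge0 .
\]
The second inequality holds because $r^2$ increases with $\sin^2\theta$, whose mean is $2/3$. At the point in question
\[
q\!\cdot\!p_1=\tfrac12(s+m^2-z),\quad q\!\cdot\!p_2=0,\quad
k\!\cdot\!p_1=\tfrac12(s-z),\quad k\!\cdot\!p_2=p_1\!\cdot\!p_2=-\tfrac12m^2 .
\]
With $y=q\cdot k=(s+z-t)/2$, the contraction of the two residues gives
\begin{align}
\xi\propto{}&A\Big[2z+\frac{y^2}{s}+m^2\,\frac{s^2-6sz+(m^2-z)^2}{8sz}\Big]\nonumber\\
&+A'\,\frac{y^2}{s}\Big[1+m^2\,\frac{s^2-2sz+(m^2-z)^2}{2zK^2}\Big].
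\end{align}
This is positive, since $s>(2m+M_Z)^2>6z$. By continuity $\xi>0$ whenever the single-Higgs amplitudes are close to the SM ones, whatever the two-Higgs contact terms.

Now consider the two sets of analytic functions that obey (\ref{class}) and have a mixed derivative $\ge\lambda_{\min}\xi_{\min}$ or $\le-\lambda_{\min}\xi_{\min}$, respectively. They are disjoint, and compact by Montel's theorem. By the identity theorem, two functions taken from different sets differ on the Dalitz plot, and hence in some moment $\int t^i\Delta^jP\,dt\,d\Delta$. By compactness, finitely many moments separate the sets by a positive distance.

These moments are measured with variances $O(1/L)$. Choose the sign of the set that is nearer to the measured values. By Chebyshev's inequality the choice is wrong with probability $O(1/L)$. For the modulus,
\[
\Big|\sqrt{\max(\Lambda_n,0)}-|\lambda|\Big|\le\frac{|\Lambda_n-\lambda^2|}{\lambda_{\min}}\,,
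\]
and $\lambda^2\le2\delta B/|N|$ bounds the cost of a wrong sign. This completes (ii).

{\it Optimality.} With $n$ as in Eq.~(\ref{n}), put
\begin{equation}
U(t)=\eta\,\rho^{-n}\,(\zeta^n+\zeta^{-n}),\qquad\eta>0 .
\end{equation}
This function has the same value on both edges of $I$, so it is analytic in the whole disc. It is real for real $t$ and obeys
\begin{equation}
|U|\le2\eta\ \text{ in the disc},\qquad |U|\le2\eta\rho^{-n}\ \text{ on }I,\qquad U(m^2)\ge\eta\rho^{-n\omega}.
\end{equation}
Replace $\lambda$ by $\lambda[1+U(t)]$ in Eq.~(\ref{sm}). This changes the coupling to $\lambda'=\lambda[1+U(m^2)]$ and adds a power series in $t$ to the contact term. The two changes are generated by the gauge-invariant operators
\[
(\Phi^\dagger\Phi-\tfrac12v^2)^3,\qquad
(\Phi^\dagger\overleftrightarrow{D}_{\!\mu}\Phi)^2\;\Box^j(\Phi^\dagger\Phi-\tfrac12v^2)^2,\quad j\ge0,
\]
where $\Phi$ is the Higgs doublet. They leave $e^+e^-\to ZH$ and $\xi$ unchanged. For a small $\eta$, independent of $L$, the new theory belongs to the restricted class.

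For the fully differential cross sections, the triangle inequality for the amplitudes gives
\[
L\int\big(\sqrt{d\sigma'}-\sqrt{d\sigma}\big)^2\le4\eta^2\rho^{-2n}L\sigma_\lambda\le4\eta^2 .
\]
The overlap $\int\sqrt{pp'}$ of the two Poisson distributions of event samples is the exponential of $-\frac12$ times the left-hand side. It is therefore at least $e^{-2\eta^2}$. Let an estimator $\hat\lambda$ have r.m.s.\ errors $\epsilon$ and $\epsilon'$ in the two theories. The Cauchy--Schwarz inequality yields
\[
|\lambda'-\lambda|\int\!\sqrt{pp'}\le\int\big(|\hat\lambda-\lambda|+|\hat\lambda-\lambda'|\big)\sqrt{pp'}\le\epsilon+\epsilon' .
\]
For $L\sigma_\lambda\ge1$ it follows that
\begin{equation}
\frac{\max(\epsilon,\epsilon')}{\lambda}\ge\frac{\eta\,e^{-2\eta^2}}{2\rho^{\omega}}\,(L\sigma_\lambda)^{-\omega/2}.
\end{equation}
This proves (iii). Production angles and decay distributions cannot improve the power.

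The exponent is easily bracketed. The harmonic function $g=\ln|\zeta_\infty|$ obeys $\cosh g=(|t-t_0|+|t-t_1|)/(t_1-t_0)$. It vanishes on $I$ and lies between $g(M^2)$ and $g(-M^2)$ on the circle. Comparing it with $\ln|\zeta|/\ln\rho$ by the maximum principle gives
\begin{equation}
1-\frac{g(m^2)}{g(M^2)}\le\omega\le1-\frac{g(m^2)}{g(-M^2)}\,.
\label{bracket}
\end{equation}
Values are listed in Table~1. For $M=3$~TeV the error falls approximately as $L^{-0.40}$ at $550$~GeV and as $L^{-0.44}$ at $1$~TeV, compared with $L^{-1/2}$ in a fixed model.

\begin{table}[h]
\centering
\begin{tabular}{|l||c|cccc|}\hline
$\sqrt s$ & $g(m^2)$ & $M=1$ TeV & $2$ TeV & $3$ TeV & $10$ TeV\\ \hline\hline
$550$ GeV & $1.073$ & 0.65--0.69 & 0.76--0.78 & 0.80--0.81 & 0.86--0.87\\
$1$ TeV & $0.491$ & -- & 0.83--0.85 & 0.87--0.88 & 0.92--0.93\\ \hline
\end{tabular}
\caption{The optimal exponent $\omega$ from Eq.~(\ref{bracket}), rounded outwards.}
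\end{table}

Result A weakens the assumptions under which $\lambda$ can be measured; it does not lower the $11\%$ of Ref.~\cite{ild}. The constants in Eq.~(\ref{mse}) are not optimized, and the cut (\ref{cut}) keeps only a small fraction of the events. A known background, or a known efficiency bounded away from zero, changes only the constants. Loops of light particles, initial-state radiation and detector resolution are not covered.

\bigskip
\noindent{\bf 2.} The neutral Higgs bosons $h,H,A$ of the Minimal Supersymmetric Standard Model (MSSM) have six CP-conserving trilinear couplings. In Refs.~\cite{dkmz,mm} they are obtained, up to discrete ambiguities, from four double Higgs-strahlung and two triple-Higgs cross sections. The pair-mass spectrum is known from benchmark studies to be sensitive to the sign of $\lambda_{Hhh}$ \cite{arco}. A renormalizable potential also implies relations among the couplings \cite{boudjema}. We assume no such relations and replace the quadratic equations by linear ones.

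Consider any number of doublets and singlets, with an arbitrary potential that may violate CP. The neutral mass eigenstates $H_l$ couple to the $Z$ through
\begin{equation}
{\cal L}=\frac z2Z_\mu Z^\mu\Big[\Big(1+\frac{\kappa\cdot H}{v}\Big)^2+\frac{(\tau H)^2}{v^2}\Big]
+\frac{M_Z}{v}\,Z^\mu\,\partial_\mu H\cdot\tau H ,
\end{equation}
where $\kappa$ is a real vector and $\tau$ a real antisymmetric matrix. These couplings and the poles $\mu_l=m_l^2-im_l\Gamma_l$ are taken as measured. We assume that the masses differ from each other and from $M_Z$, and that every pole reached in phase space has a non-zero width. The self-couplings $\lambda_{lij}$ and $\lambda_{lijj'}$ are the third and fourth derivatives of the potential.

For a final state $ZH_iH_j$ or $ZH_iH_jH_{j'}$ let $t=(q-k)^2$. The self-couplings of highest order enter only through $Z^*\to ZH_l^*$, so that
\begin{equation}
T^{\mu\nu}=F(t)\,g^{\mu\nu}+T_0^{\mu\nu},\qquad F=\sum_l\frac{c_l}{t-\mu_l}\,.
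\end{equation}
Here $c_l=v\kappa_l\lambda_{lij}$ or $c_l=v\kappa_l\lambda_{lijj'}$. For two scalars $T_0$ contains only gauge couplings:
\begin{align}
T_0^{\mu\nu}={}&\Big[\kappa_i\kappa_j\Big(1+\frac{2z}{u_1-z}+\frac{2z}{u_2-z}\Big)+\sum_l\tau_{il}\tau_{jl}\Big]g^{\mu\nu}
+b(u_1)\,p_1^\mu p_2^\nu+b(u_2)\,p_2^\mu p_1^\nu,\nonumber\\
b(u)={}&\frac{2\kappa_i\kappa_j}{u-z}+\sum_l\frac{2\tau_{il}\tau_{jl}}{u-\mu_l}\,.
\label{T0}
\end{align}
For three scalars it also contains the trilinear couplings.

Write $\Pi_{\mu\nu}(p)=-g_{\mu\nu}+p_\mu p_\nu/p^2$. After averaging over the beam direction,
\begin{equation}
d\sigma=d\sigma_0+\big[f\,|F|^2+2\,{\rm Re}(FX^*)\big]\,d\Omega,
\label{dsig}
\end{equation}
with
\[
f=2+\frac{y^2}{sz}\,,\qquad X=\Pi_{\mu\rho}(q)\,\Pi^{\mu}{}_{\sigma}(k)\,T_0^{\rho\sigma}.
\]
Here $d\sigma_0$ is the cross section for $F=0$, and $d\Omega$ is the phase-space measure times a known positive constant. The term quadratic in $F$ depends on $t$ alone. It is removed by the weights
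\begin{equation}
\psi_l=2\,{\rm Re}\,\frac{X^*-\langle X^*\rangle_t}{t-\mu_l}\,,
\end{equation}
where $\langle\;\rangle_t$ is the phase-space average at fixed $t$. Since $\langle\psi_l\rangle_t=0$, Eq.~(\ref{dsig}) gives
\begin{equation}
\int\psi_l\,(d\sigma-d\sigma_0)=\sum_{l'}Q_{ll'}\,c_{l'},\qquad Q_{ll'}=\int\psi_l\,\psi_{l'}\,d\Omega .
\label{lin}
\end{equation}
The weights resemble optimal observables \cite{optimal}, but Eq.~(\ref{lin}) involves no expansion in the couplings.

\medskip
\noindent{\bf Result B.} {\it The matrix $Q$ is positive definite in each of the following cases:

(a) $ZH_iH_j$ with $\kappa_i\kappa_j\ne0$;

(b) $ZH_iH_j$ with $\tau_{il}\tau_{jl}\neq0$ for some $l$ such that $m_j^2\ne m_l^2+z$;

(c) $ZH_iH_jH_{j'}$ with $\kappa_i\kappa_j\kappa_{j'}\ne0$.

\noindent At any one energy above threshold, Eq.~(\ref{lin}) then determines uniquely all $\lambda_{lij}$ with $\kappa_l\ne0$. In case (c) it determines the corresponding $\lambda_{lijj'}$ once the trilinear couplings are known.}
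\medskip

As $Q$ is a Gram matrix, we must show that $\sum_lc_l\psi_l=0$, with real $c_l$, implies $c_l=0$. If the sum vanishes, $FX^*+F^*X$ is constant at fixed $t$. It is a rational function of the remaining invariants, so all its residues vanish.

For two scalars put $k'=q-p_1$. The tensor $p_1^\rho p_2^\sigma$ contributes to $X$ the factor
\begin{equation}
e=\frac{(q\cdot k')^2}{s}+\frac{(k\cdot k')^2}{z}-u_1-\frac{(q\cdot k')(k\cdot k')}{sz}\,y ,
\end{equation}
where $2q\cdot k'=s+u_1-m_i^2$ and $2k\cdot k'=u_1+z-m_j^2$. In case (a) the residue of $X$ at $u_1=z$ is $2\kappa_i\kappa_j(zf+e)$, which has a non-zero $y^2$ term. In case (b) the residue at $u_1=\mu_l$ is $2\tau_{il}\tau_{jl}\,e$. It has a non-zero term linear in $y$, because $s>m_i^2$ and $m_j^2\ne m_l^2+z$. The poles in $u_2$ move with $t$, so they meet the chosen pole for at most finitely many $t$.

In case (c) put $k_1=q-p_1$ and $k_2=k+p_3$. At fixed $t$ the invariants $k_1^2$, $k_2^2$, $q\cdot k_2$ and $k\cdot k_1$ are independent. Every propagator in a channel other than $s$, $t$, $k_1^2$, $k_2^2$ depends on one of the last two. The double residue at $k_1^2=k_2^2=z$ therefore comes only from the successive emission of the three scalars off the $Z$ line. It is a non-zero real multiple of
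\[
{\rm tr}\,\big[\Pi(q)\Pi(k_1)\Pi(k_2)\Pi(k)\big]=\frac{y^2}{sz}+\text{terms at most linear in }y .
\]

In every case the residue is thus non-zero for all but finitely many $t$. If the pole is real, $X$ and $X^*$ have the same residue, so $F+F^*=0$. If it is complex, only $X$ has the pole, so $F^*=0$. Either way the rational function
\[
\sum_lc_l\Big[\frac1{t-\mu_l}+\frac1{t-\mu_l^*}\Big]
\]
vanishes identically. Since the masses are distinct, all $c_l$ vanish, which proves Result B.

For two scalars the criterion is sharp, apart from the mass coincidence excluded in (b). If $\kappa_i\kappa_j$ and all $\tau_{il}\tau_{jl}$ vanish, then $T_0=0$ by Eq.~(\ref{T0}), and the channel cannot distinguish $F$ from $-F$.

In the MSSM, $\kappa_h=\sin(\beta-\alpha)$, $\kappa_H=\cos(\beta-\alpha)$ and $\kappa_A=0$, while $\tau_{Ah}^2=\kappa_H^2$ and $\tau_{AH}^2=\kappa_h^2$. Let $\sin2(\beta-\alpha)\ne0$. Case (a) applies to $Zhh$ and $ZHH$. Case (b) applies to $ZAA$, since the mass coincidence cannot hold for both $h$ and $H$. Two moments in each channel give
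\begin{equation}
Zhh:\ \lambda_{hhh},\ \lambda_{Hhh};\qquad
ZHH:\ \lambda_{HHh},\ \lambda_{HHH};\qquad
ZAA:\ \lambda_{hAA},\ \lambda_{HAA}.
\end{equation}
All six couplings follow with their signs, and triple-Higgs production is not needed.

The error of $\lambda_{lij}$ is that of $c_l$ divided by $v|\kappa_l|$. The couplings $\lambda_{HHH}$ and $\lambda_{HAA}$ are therefore poorly measured near $\cos(\beta-\alpha)=0$, where they drop out of double Higgs-strahlung altogether. If $H$ and $A$ are heavier than $M$ and cannot be produced, Result A still determines $\lambda_{hhh}$ without knowledge of their masses or couplings.

In a sector with all $\kappa_l\ne0$, Result B fixes every neutral cubic and quartic coupling. For the quartic couplings this is a statement of principle, since the cross sections for triple Higgs-strahlung are of the order of attobarns or less \cite{dkmz}.

\bigskip
\noindent{\bf 3. In summary.} At Born level, single and double Higgs-strahlung at one energy determine the trilinear Higgs coupling to all orders in the effective theory. The sum rule is exact for any finite set of operators. For a bounded infinite set its error falls as $L^{-\omega/2}$, which is the best possible power. In extended Higgs sectors the self-couplings follow from linear equations with a unique solution. For the MSSM away from exact alignment, this reduces the required channels from six to three and removes the discrete ambiguities.

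\end{document}
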